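\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rH}{\widetilde H}

\begin{document}

\title{On the characterization of the little cubes operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every coherent reduced $\infty$-operad whose space of binary operations is of finite type has the homology of a little cubes operad. We also show that an operad has the homology of $E_n$ exactly when, in each finite range of arities, it becomes $E_{n+c}$ after tensoring with some $E_c$. As a consequence, Dunn additivity extends to all operads with this homology.
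\end{abstract}

\maketitle

\section{Introduction}

This note shows that a formal property singles out the little cubes operads $E_n$, up to homology and up to stabilization, and that their additivity $E_n\otimes E_m\simeq E_{n+m}$ extends to the operads with this property. The precise result is Theorem \ref{main}, for which we need some terminology.

By an \emph{operad} we mean a reduced $\infty$-operad $P$: there is one colour, and $P(0)$ and $P(1)$ are contractible. We write $\otimes$ for Lurie's derived Boardman--Vogt tensor product \cite{HA}, and $P^{\le k}$ for the truncation of $P$ to arities at most $k$. For $0\le n\le\infty$, we call $P$ a \emph{homology $E_n$-operad} if $H_*(P;\Z)\cong H_*(E_n;\Z)$ as operads in graded coalgebras. No map between $P$ and $E_n$ is assumed to exist.

For a finite set $I$ and $p\in P(I)$, let $C(p)$ be the homotopy fibre over $p$ of the restriction map $P(I\sqcup x)\to P(I)$. For little cubes this is the complement of the configuration $p$. Composing $p$ with a binary operation, at the input $i$ or at the output, gives maps $a_i,b\colon P(2)\to C(p)$. The operad $P$ is \emph{coherent} if
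\[
\begin{tikzcd}
P(2)\arrow[r,"b"]\arrow[d,"a_i"'] & C(q)\arrow[d]\\
C(p)\arrow[r] & C(p\circ_i q)
\end{tikzcd}
\]
is a homotopy pushout for all $p\in P(I)$, $i\in I$ and $q\in P(J)$, where $J$ may be empty. This is the reduced case of \cite[Def.~3.3.1.9]{HA}; see \cite{Pourcelot} for the comparison. It is the hypothesis under which Lurie constructs operads of modules over $P$-algebras, and under which To\"en constructs brane actions \cite{Toen}.

\begin{theorem}\label{main}
Let $P$ and $Q$ be operads.
\begin{enumerate}
\item[(a)] Suppose that $P$ is coherent and that each $H_i(P(2);\Z)$ is finitely generated. Then $P$ is a homology $E_n$-operad for some $0\le n\le\infty$. If moreover $P(2)$ is simply connected, then either $P\simeq E_\infty$, or $P^{\le k}\simeq E_n^{\le k}$ for all $k$ with $2k+2\le n$.
\item[(b)] Let $1\le n<\infty$. Then $P$ is a homology $E_n$-operad if and only if for every $k$ there is a $c$ such that
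\[(P\otimes E_c)^{\le k}\simeq E_{n+c}^{\le k}.\]
In that case $P\otimes E_c$ is coherent for all $c\ge2$, and any $c\ge 2$ with $n+c\ge 2k+2$ will do.
\item[(c)] Let $1\le m,n<\infty$ and let $Q$ be a homology $E_m$-operad. Then $P$ is a homology $E_n$-operad if and only if $P\otimes Q$ is a homology $E_{n+m}$-operad. In particular, the coherent operads whose space of binary operations is simply connected and of finite type are closed under $\otimes$.
\end{enumerate}
\end{theorem}

Additivity goes back to Dunn \cite{Dunn}. It was proved for the strict tensor product of two little cubes operads in \cite{Brinkmeier,BM}, for cofibrant models in \cite{FV}, and for $\infty$-operads in \cite[Thm.~5.1.2.2]{HA}. All of these results start from operads already known to be little cubes operads. Likewise, the examples of coherent operads in \cite{HA,Pourcelot} are the $E_n$ and their variants with tangential structures. Theorem \ref{main} goes in the opposite direction, and part (a) explains the shortage of examples: coherence alone forces $P(2)$ to be a homology sphere or acyclic. The closest earlier result that we know is the rational uniqueness theorem of Fresse and Willwacher \cite{FW}, which takes the homology of $P$ as given. Remark \ref{history} has further comments on the literature.

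The homological statements come from a computation in arity three and from the bar spectral sequence. For the homotopical statements, we map both $P$ and $E_n$ to an operad of Poincar\'e embeddings of discs, and lift one map through the other.

\begin{remark}
The number $c$ in part (b) grows with $k$. We make no claim of an equivalence in all arities at once.
\end{remark}

\section{The proof of Theorem 1}

If $P(2)$ is empty then $P\simeq E_0$ and $P\otimes Q\simeq Q$. So we assume from now on that $S=P(2)$ is nonempty, which makes every $P(j)$ nonempty. All limits, colimits and fibres are homotopical. An operad is \emph{$d$-connected} if all its spaces of operations are. We will use the theorem of Schlank and Yanovski \cite{SY} that the tensor product of a $d$-connected and a $d'$-connected operad is a $(d+d'+2)$-connected (reduced) operad.

For distinct $a,b\in I$, let $g_{ab}\colon P(I)\to S$ be the restriction to the ordered pair $(a,b)$. Write $s\mapsto\bar s$ for the involution of $S$, so that $g_{ba}=\bar g_{ab}$. Since $P$ is reduced, $g_{ab}(p\circ_iq)$ is $g_{ab}(q)$ if $a$ and $b$ are both inputs of $q$. Otherwise it is the restriction of $p$ to the two inputs determined by $a$ and $b$.

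Take homology with coefficients in a field $\F$, let $V=\rH_*(S)$ be the kernel of the augmentation, and choose a retraction $\rho\colon H_*(S)\to V$. We define
\[\lambda_I\colon H_*(P(I\sqcup x))\longrightarrow H_*(P(I))\otimes(\F\oplus V^I).\]
Its first component is induced by restriction. The component indexed by $i\in I$ is induced by the map $P(I\sqcup x)\to P(I)\times S$ with second coordinate $g_{ix}$, followed by $1\otimes\rho$.

\begin{lemma}\label{three}
The map $\lambda_I$ is always surjective, and it is bijective if $P$ is coherent. If it is bijective for $|I|=2$, then $\dim V\le1$, and $\bar u=-(-1)^{|u|}u$ for $u\in V$.
\end{lemma}

\begin{proof}
Let $\psi_i\colon P(I)\times S\to P(I\sqcup x)$ be composition at $i$, and let $y\in H_*(P(I))$ and $v\in V$. The $i$th component of $\lambda_I\psi_{i*}(y\otimes v)$ is $y\otimes v$. The other components vanish, because they come from maps that factor through the projection to $P(I)$. As the restriction map has a section, $\lambda_I$ is surjective.

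Suppose that $P$ is coherent. Composing $p$ with nullary operations at all inputs, we see that $C(p)$ becomes contractible when cones are attached along all the $a_i$. By Mayer--Vietoris, the $a_i$ induce an isomorphism $V^I\cong\rH_*(C(p))$. Its inverse is given by the $g_{ix}$, since $g_{ix}a_{i'}$ is the identity for $i=i'$ and is constant otherwise. The Leray--Hirsch argument now shows that $\lambda_I$ is bijective.

For the last claim, consider the three composition maps $\psi_{12},\psi_{13},\psi_{23}\colon S\times S\to P(3)$, where the subscript names the inputs of the inner operation. We parametrize them so that their restrictions at $(s,t)$ are as follows:
\begin{equation}\label{table}
\begin{array}{c|ccc}
 &(g_{12},g_{13})&(g_{12},g_{23})&(g_{13},g_{23})\\ \hline
\psi_{12}&(s,t)&(s,t)&(t,t)\\
\psi_{13}&(s,t)&(s,\bar s)&(t,\bar s)\\
\psi_{23}&(s,s)&(s,t)&(s,t)
\end{array}
\end{equation}
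For homogeneous $u,v\in V$, put $z=(\psi_{12*}-\psi_{13*}-\psi_{23*})(u\otimes v)$. A map that depends on only one of $s$ and $t$ kills $u\otimes v$. Hence the maps heading the first two columns both kill $z$. These two maps determine $\lambda_{\{1,2\}}$, so $z=0$. The third column then gives
\[u\otimes v+(-1)^{|u||v|}\,v\otimes\bar u=0.\]
Thus any two nonzero homogeneous elements of $V$ are proportional. Taking $v=u$ gives the sign.
\end{proof}

This reduces the recognition of homology $E_n$-operads to counting.

\begin{lemma}\label{count}
Let $1\le n<\infty$. Then $P$ is a homology $E_n$-operad if and only if $S$ has the integral homology of $S^{n-1}$ and $\dim H_*(P(j);\F)=j!$ for all $j$ and all fields $\F$.

If in addition $P$ is simply connected, then every $C(p)$ is simply connected, the $a_i$ induce an isomorphism $\rH_*(S;\Z)^I\cong\rH_*(C(p);\Z)$ under which $b_*$ is the diagonal, and $P$ is coherent.
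\end{lemma}

\begin{proof}
The conditions hold for $E_n$, so they are necessary. Assume that they hold for $P$. We can then define $\lambda_I$ on integral chains. Over every field it is surjective by Lemma \ref{three}, and hence bijective by counting. So it is an integral quasi-isomorphism. Therefore $H_*(P(j);\Z)$ is free of rank $j!$, and the cohomology ring is generated by the classes $\omega_{ab}=g_{ab}^*\omega$, where $\omega$ generates $\rH^{n-1}(S;\Z)$. By Lemma \ref{three}, the involution acts on $\rH_{n-1}(S;\Z)$ by $(-1)^n$.

If $n=1$, the homology is concentrated in degree zero and the involution exchanges the two components of $S$. Each component of $P(j)$ thus determines a tournament on $j$ elements. Iterated composites of binary operations realize all $j!$ total orders, so there are no other components, and $\pi_0P$ is the associative operad.

If $n\ge2$, we have $\omega_{ab}^2=0$ and $\omega_{ba}=(-1)^n\omega_{ab}$. The group $H_{2n-2}(P(3);\Z)$ is spanned by the images of $\psi_{13}$ and $\psi_{23}$. The pullback of $\omega_{12}\omega_{23}+\omega_{23}\omega_{31}+\omega_{31}\omega_{12}$ along these maps is computed from \eqref{table} exactly as for $E_n$, and so it vanishes. These relations present $H^*(E_n(j);\Z)$ \cite{Cohen}. We obtain a surjective ring map $H^*(E_n(j);\Z)\to H^*(P(j);\Z)$ between free abelian groups of the same rank, which is thus an isomorphism. It respects the operad structure because it does so on the generators.

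Now let $P$ be simply connected. The restriction maps have sections, so their fibres $C(p)$ are simply connected. The map $\lambda_I$ comes from a map $C_*(C(p))\to\Z\oplus\rH_*(S;\Z)^I$ of local systems of chain complexes on $P(I)$. The base is simply connected, so the lowest nonzero homology group of the fibrewise cone would survive to the cone of $\lambda_I$. Hence the map is a fibrewise quasi-isomorphism. The statements about $a_i$ and $b$ follow by composing with the $g_{ix}$.

Finally, $C(p)\cup_SC(q)$ and $C(p\circ_iq)$ are simply connected. By Mayer--Vietoris, the reduced homology of each has a basis indexed by the inputs of $p\circ_iq$, and the comparison map respects these bases. So it is an equivalence.
\end{proof}

The next two lemmas contain all that we need about the tensor product.

\begin{lemma}\label{susp}
Let $R=P\otimes E_1$. Then $\rH_*(R(2);\Z)\cong\rH_{*-1}(S;\Z)$, and $\dim H_*(R(j);\F)=\dim H_*(P(j);\F)$ for all $j$ and all fields $\F$.
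\end{lemma}

\begin{proof}
Write $P[X]$ for the free $P$-algebra on a pointed space $X$, with the base point as unit. The classifying space functor $B$ from $E_1$-spaces to pointed spaces preserves finite products, as does its right adjoint $\Omega$. They therefore induce an adjunction on $P$-algebras, and $P$-algebras in $E_1$-spaces are $R$-algebras. The right adjoint is $\Omega$ on underlying pointed spaces. Passing to left adjoints gives a natural equivalence
\begin{equation}\label{bar}
B(R[X])\simeq P[\Sigma X].
\end{equation}

For a functor $\Phi$ from pointed spaces to spectra, let $\partial_I\Phi$ be the coefficient spectrum of its multilinearized $I$th cross effect \cite{Goodwillie}. This construction preserves colimits in $\Phi$, and $\partial_I(\Phi\circ\Sigma)\simeq\Sigma^{|I|}\partial_I\Phi$. The arity filtration of $P[X]$ has quotients $(P(j)_+\wedge X^{\wedge j})_{h\Sigma_j}$, so $\partial_I\Sigma^\infty_+P[-]\simeq\Sigma^\infty_+P(I)$. Applying $\partial_I\Sigma^\infty_+$ to \eqref{bar}, we find that $\Sigma^{|I|}\Sigma^\infty_+P(I)$ is the realization of a bar construction with $m$-simplices
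\[\bigvee_{I=I_1\sqcup\dots\sqcup I_m}\Sigma^\infty_+\bigl(R(I_1)\times\dots\times R(I_m)\bigr).\]
For $|I|=2$ this gives $H_*(R(2),E_1(2);\Z)\cong H_{*-1}(S;\Z)$, naturally in $P$. As $R$ is connected by \cite{SY}, the first claim follows.

In general we get a spectral sequence with finitely many columns,
\[E^2=\Tor^A(\F,\F)(I)\Longrightarrow H_{*-|I|}(P(I);\F).\]
Here $A(I)=H_*(R(I);\F)$, viewed as an algebra in graded species, with $(A\otimes A')(I)=\bigoplus_{I=J\sqcup J'}A(J)\otimes A'(J')$. It is commutative since $R(2)$ is connected.

For a partition $\pi$ of $I$, restricting to the blocks and then multiplying defines an idempotent $e_\pi$ of $A(I)$, and $e_\pi e_{\pi'}=e_{\pi\wedge\pi'}$. M\"obius inversion therefore splits $A(I)$ as $\bigoplus_\pi\bigotimes_{J\in\pi}W(J)$, where $W(J)\subseteq A(J)$ is the common kernel of the idempotents of the partitions with more than one block. That is, $A=\Sym(W)$ (compare \cite{Stover}). No divided powers occur in species, so $E^2=\Sym(\Sigma W)$ is generated by $\Tor_1$ under the shuffle product.

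A point of $S$ acts as a natural map of $E_1$-spaces $R[X]\times R[X]\to R[X]$. This makes the spectral sequence multiplicative, with the shuffle product on $E^2$. The differentials vanish on $\Tor_1$, hence everywhere. Since $\Sym(\Sigma W)(I)$ and $\Sym(W)(I)$ have the same dimension, the second claim follows.
\end{proof}

\begin{lemma}\label{trunc}
If a map of operads $Q\to Q'$ is an equivalence in arities at most $k$, then so is $P\otimes Q\to P\otimes Q'$.
\end{lemma}

\begin{proof}
Let $|I|\le k$. Let $\mathcal V$ be the $\infty$-category of families of spaces $A(J)$, for $J\subseteq I$, with $A(\emptyset)$ contractible. Give it the tensor product $(A\otimes A')(J)=\coprod_{J=K\sqcup K'}A(K)\times A'(K')$. Write $\bar A$ for the part of $A$ indexed by nonempty sets.

The $\infty$-category $\Alg_Q(\mathcal V)$ is monadic over $\mathcal V$, with monad $A\mapsto\coprod_m(Q(m)\times\bar A^{\otimes m})_{h\Sigma_m}$. Here $\bar A^{\otimes m}$ is empty for $m>k$. So the symmetric monoidal functor $\Alg_{Q'}(\mathcal V)\to\Alg_Q(\mathcal V)$ is an equivalence. Taking $P$-algebras, we see that $P\otimes Q$ and $P\otimes Q'$ define the same monad on $\mathcal V$. Apply it to the object with $\bar A$ a point at each singleton and empty otherwise, and evaluate at $I$.
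\end{proof}

We now turn to the comparison with $E_n$. Fix $n\ge3$. We model operads by presheaves of spaces on closed trees, as in \cite{GW}. A \emph{closed tree} is a finite poset $T$ of edges with a least element, in which the elements below any given one form a chain. Morphisms preserve order and incomparability. The vertex above an edge $e$ has as inputs the set $\mathrm{in}(e)$ of immediate successors of $e$. The closed corolla $T_I$ consists of a root $r$ with inputs $I$. An operad is then a presheaf $P$ such that, with $P(I)=P(T_I)$, we have $P(T)\simeq\prod_eP(\mathrm{in}(e))$ and $P(0)\simeq P(1)\simeq *$.

Let $\Sub(T)$ be the poset of subtrees $U=(r;L)$ of $T$. Here $r$ is an edge, the root of $U$, and the set $L$ of leaves is an antichain of edges $\ge r$. The order is inclusion: $(r';L')\le(r;L)$ if $r\le r'$ and each $e\in L$ is incomparable with $r'$ or is $\ge$ some element of $L'$. We abbreviate $(e;\{e\})$ to $e$. A morphism $f$ of trees induces a map of posets $(r;L)\mapsto(fr;fL)$.

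Call a functor $F$ from $\Sub(T)$ to spaces \emph{admissible} if $F(e)\simeq S^{n-1}$ for every edge, and every $U=(r;L)$ satisfies the following two conditions:
\begin{enumerate}
\item[(A1)] $F(U)$ is simply connected and $\bigoplus_{e\in L}\rH_*(F(e);\Z)\to\rH_*(F(U);\Z)$ is an isomorphism;
\item[(A2)] in this decomposition, the image of a generator of $H_{n-1}(F(r);\Z)$ has all coordinates $\pm1$.
\end{enumerate}
One should think of $F(U)$ as a disc with one hole for each leaf. Note that $F(r;\emptyset)$ is contractible. The spaces $\mathcal X(T)$ of admissible functors form a presheaf.

By van Kampen and Mayer--Vietoris, (A1) and (A2) are preserved by gluing a root sphere to a leaf sphere. Also, a map of spaces satisfying (A1) which respects the leaf spheres is an equivalence. Hence the admissible functors are exactly the left Kan extensions of the functors, defined on the edges and the corollas $(e;\mathrm{in}(e))$, which satisfy the conditions there. So $\mathcal X(T_I)$ is the space of cospans $\coprod_{i\in I}S_i\to C\leftarrow S_r$ satisfying (A1) and (A2). Moreover, $\mathcal X(T)$ is the iterated fibre product of the spaces $\mathcal X(T_{\mathrm{in}(e)})$ over $\mathcal B=B\mathrm{Aut}(S^{n-1})$.

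The subtrees $(r;\{e\})$, with the relations $(r';\{e'\})\le(r;\{e\})$ for $r\le r'\le e'\le e$, form the twisted arrow poset of $T$, which is weakly contractible. An admissible functor sends these relations to equivalences. Restriction to this poset therefore defines a map from $\mathcal X$ to the constant presheaf $\mathcal B$. We let $\Pi$ be its fibre over $S^{n-1}$. By the previous paragraph, $\Pi$ is an operad.

\begin{lemma}\label{brane}
Let $P$ be a simply connected homology $E_n$-operad. Then there is a map of operads $\kappa\colon P\to\Pi$ which sends $p\in P(I)$ to the cospan $\coprod_IS\to C(p)\leftarrow S$.
\end{lemma}

\begin{proof}
For $U=(r;L)$ in $\Sub(T)$, let $T/U$ be the tree obtained by contracting $U$ to one vertex. As a poset, it is the disjoint union of a lower part $\{a:a\not>r\}$ and an upper part $\{a:a\ge e\text{ for some }e\in L\}$, ordered as in $T$. If $L=\{r\}$, the lower copy of $r$ is placed below the upper one. Let $(T/U)^+$ be obtained by adding a new input $x$ to the contracted vertex.

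The diagram $T\leftarrow T/U\to(T/U)^+$ is natural for morphisms $f\colon T\to T'$ together with a subtree $U'=(r';L')\le f(U)$. The induced maps are given by $f$ and $x\mapsto x$; an upper edge above $e\in L$ remains upper exactly when $fe$ is comparable with $r'$.

For $t\in P(T)$, let $F_t(U)$ be the fibre of $P((T/U)^+)\to P(T/U)$ over the restriction of $t$. This is $C(p)$, where $p\in P(L)$ is the composite of $t$ over $U$. By naturality, $F$ is a presheaf on the cocartesian fibration with fibres $\Sub(T)^{\mathrm{op}}$ over the category of elements $(T,t)$ of $P$. It inverts the cocartesian morphisms, namely those with $U'=f(U)$. Such a presheaf is the same as a map of presheaves $t\mapsto F_t$ from $P$ to $\mathrm{Fun}(\Sub(-),\mathrm{Spaces})^\simeq$. By Lemma \ref{count} each $F_t$ is admissible, so we get a map $P\to\mathcal X$.

To lift it to $\Pi$, it suffices to see that $\operatorname{colim}_TP(T)$ is contractible. Adding a new least element defines an endofunctor $T\mapsto T^\flat$ with natural maps $T\to T^\flat\leftarrow T_\emptyset$. The map $P(T^\flat)\to P(T)$ is an equivalence and $P(T_\emptyset)\simeq *$. So the identity of the colimit is null-homotopic.
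\end{proof}

For $|I|=j$, let $M_IP=\lim_{J\subsetneq I}P(J)$. The next estimate is the main step of the comparison.

\begin{lemma}\label{estimate}
Let $P$ be a simply connected homology $E_n$-operad, and let $|I|=j$ with $2\le j\le n-4$. Then the map $P(I)\to\Pi(I)\times_{M_I\Pi}M_IP$ is $(j(n-2)-1)$-connected.
\end{lemma}

\begin{proof}
For a cube $Y$ of pointed spaces indexed by the subsets of $I$, write $\tau Y$ for its total fibre. The spaces $P(J)$ are $(n-2)$-connected, so $M_IP$ is connected. It is therefore enough to choose one base point in $P(I)$, and to show that $\tau P\to\tau\Pi$ is a map of connected spaces which is bijective on $\pi_q$ for $q<j(n-2)$. We will show that these homotopy groups are abstractly isomorphic and finitely generated, and that the map is split injective on them.

Let $W_J=\bigvee_JS^{n-1}$, with inclusions $x_i$. By Hilton's theorem \cite{Hilton}, we have $\pi_qW_J=\bigoplus_{K\subseteq J}N_q(K)$, and the collapse maps $W_J\to W_{J'}$ induce the projections. Furthermore,
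\begin{equation}\label{hilton}
N_q(K)=\Lie(K)\otimes\pi^s_{q-|K|(n-2)-1}\qquad\text{for }q\le(|K|+1)(n-2).
\end{equation}
Here $\pi^s_*$ denotes the stable stems. The group $\Lie(K)$ is free abelian of rank $(|K|-1)!$, and is spanned by the left-normed Whitehead products involving each $x_i$, $i\in K$, exactly once. If the homotopy groups of a cube of connected spaces split in this way, then its total fibre is connected and has the summands indexed by $I$ as its homotopy groups.

Fix $x\in I$. For $J\subseteq I\setminus x$, the fibres of $P(J\sqcup x)\to P(J)$ are the spaces $W_J$, and on homotopy groups the maps between them are the collapse maps. Hence $\tau P$ is connected and, with $m=(j-1)(n-2)+1$,
\begin{equation}\label{rank}
\pi_q\tau P\cong(\pi^s_{q-m})^{(j-2)!}\qquad\text{for }q<j(n-2).
\end{equation}

To compute $\tau\Pi$, let $Y(J)$ be the space of cospans
\[\coprod_JS^{n-1}\xrightarrow{\ a\ }C\xleftarrow{\ b\ }S^{n-1}\]
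satisfying (A1) and with $b_*=\sum_i a_{i*}$. The maps of the cube $Y$ cone off the omitted spheres. In a point of $\Pi(J)$ the leaf spheres are already identified with the root sphere. So $Y(J)\simeq\Pi(J)\times G^J$ naturally in $J$, where $G$ is the space of self-maps of $S^{n-1}$ of degree one. As $j\ge2$, it follows that $\tau\Pi\simeq\tau Y$.

Choose a point $s\in S^{n-1}$. Let $Z(J)$ be the space of such cospans together with paths from $b(s)$ to $a_i(s)$ for all $i\in J$. The maps $a_i$ and the paths amount to a pointed equivalence $W_J\to C$. Thus $Z(J)$ is the component of $\sum x_i$ in $\Omega^{n-1}W_J$, and we have a fibre sequence of cubes of connected spaces
\[\Gamma(J)\longrightarrow Z(J)\longrightarrow Y(J),\qquad\Gamma(J)\simeq\prod_{i\in J}\Omega W_J.\]
For $q\le n-3$ we have $\pi_q\Gamma(J)=0$ and $\pi_qZ(J)=\pi_qG^J$. So $\Pi(J)$ is $(n-3)$-connected, and $\tau\Pi$ is connected because $j\le n-4$.

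Changing the $i$th path by a loop changes the equivalence $W_J\to C$, on the $i$th summand, by the action of that loop. By Whitehead's theorem \cite{Whitehead}, the map $\Gamma(J)\to Z(J)$ is therefore given on homotopy groups by $(u_i)\mapsto\sum_i\pm[u_i,x_i]$.

Let $q<j(n-2)$ and $t=q-m+1$. By \eqref{hilton} we have $N_{q+1}(I)=0$, so that
\[\pi_q\tau\Gamma=\bigoplus_{i\in I}N_{q+1}(I\setminus i)=\bigoplus_{i\in I}\Lie(I\setminus i)\otimes\pi^s_t,\qquad
\pi_q\tau Z=N_{q+n-1}(I)=\Lie(I)\otimes\pi^s_t.\]
The classes in $\pi_t^s$ are represented here by suspensions, and $[w\circ\alpha,x_i]=\pm[w,x_i]\circ\Sigma^{n-2}\alpha$ for a suspension $\alpha$. So $\pi_q\tau\Gamma\to\pi_q\tau Z$ is obtained by tensoring the bracket map $\bigoplus_i\Lie(I\setminus i)\to\Lie(I)$ with $\pi^s_t$. The bracket map is surjective, and its kernel is free of rank $j(j-2)!-(j-1)!=(j-2)!$. The long exact sequence now shows that \eqref{rank} also holds with $\tau\Pi$ in place of $\tau P$.

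It remains to prove split injectivity. For $J\subseteq I\setminus x$, let $\Pi^\bullet(J)$ be the space of pairs consisting of some $F\in\Pi(J)$ and a point of $F(r;J)$. For $F\in\Pi(J\sqcup x)$, the contractible space $F(x;\emptyset)$ maps to $F(r;J)$. This defines a map $\Pi(J\sqcup x)\to\Pi^\bullet(J)$, natural in $J$. For $F=F_t$ as in Lemma \ref{brane}, the resulting point of $F_t(r;J)=C(t|_J)$ is $t$ itself. Hence in
\[
\begin{tikzcd}
P(J\sqcup x)\arrow[r]\arrow[d]&\Pi(J\sqcup x)\arrow[r]\arrow[d]&\Pi^\bullet(J)\arrow[d]\\
P(J)\arrow[r]&\Pi(J)\arrow[r,equal]&\Pi(J)
\end{tikzcd}
\]
the outer rectangle is a pullback. Taking vertical fibres, and then total fibres over $J$, gives a left homotopy inverse of $\tau P\to\tau\Pi$. A split injection between isomorphic finitely generated abelian groups is an isomorphism, which finishes the proof.
\end{proof}

\begin{lemma}\label{range}
Let $P$ be a simply connected homology $E_n$-operad, and let $k\ge2$ and $2k+2\le n$. Then $P^{\le k}\simeq E_n^{\le k}$.
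\end{lemma}

\begin{proof}
We use the obstruction theory of G\"oppl and Weiss \cite{GW}. Let $FM(j)$ be the Fulton--MacPherson model of $E_n(j)$. For $j\ge2$ it is a compact manifold with corners of dimension $(j-1)n-1$ with a free $\Sigma_j$-action. For an operad $O$, a map $E_n^{\le j-1}\to O^{\le j-1}$ determines a square
\[
\begin{tikzcd}
\partial FM(j)\arrow[r]\arrow[d]&O(j)\arrow[d]\\
FM(j)\arrow[r]&M_jO.
\end{tikzcd}
\]
The space of extensions of the map to arity $j$ is the space of $\Sigma_j$-equivariant diagonal fillers, naturally in $O$.

Lemma \ref{brane} gives maps $\kappa_P\colon P\to\Pi$ and $\kappa_E\colon E_n\to\Pi$. We construct, by induction on $j\le k$, a map $f\colon E_n^{\le j}\to P^{\le j}$ with a homotopy $\kappa_Pf\simeq\kappa_E$. There is nothing to do for $j=1$. The inductive step is an equivariant lifting problem for the pair $(FM(j),\partial FM(j))$ against $P(j)\to\Pi(j)\times_{M_j\Pi}M_jP$. It has a solution by Lemma \ref{estimate}, since $j\le n-4$ and $(j-1)n-1\le j(n-2)-1$.

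In arity two, both $\kappa_P$ and $\kappa_E$ are $(2n-5)$-connected. As $2n-5\ge n$, the map $f$ is an isomorphism on $H_{n-1}$ in this arity. The cohomology of $E_n(j)$ is generated by classes pulled back from arity two. So $f^*$ is surjective in each arity $j\le k$, and therefore bijective, both sides being free of rank $j!$. All the spaces are simply connected, so $f$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The case $S=\emptyset$ gives $n=0$. Otherwise, Lemma \ref{three} shows that $\rH_*(S;\F)$ has dimension at most one for every field $\F$. A cyclic $\ell$-torsion summand of the integral homology would contribute two dimensions over $\F_\ell$. So $\rH_*(S;\Z)$ is either zero or a single copy of $\Z$. The maps $\lambda_I$ are bijective. In the first case all the $P(j)$ are therefore acyclic, and in the second case Lemma \ref{count} applies.

Suppose that $S$ is simply connected. Each $C(p)$ becomes contractible after attaching cones along copies of $S$, so it is simply connected by van Kampen. By induction all the $P(j)$ are simply connected. In the acyclic case they are contractible and $P\simeq E_\infty$. In the other case we apply Lemma \ref{range}.

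(b) Let $P$ be a homology $E_n$-operad. Since $E_c\simeq E_1^{\otimes c}$, Lemmas \ref{count} and \ref{susp} show that $P\otimes E_c$ is a homology $E_{n+c}$-operad. For $c\ge2$ it is simply connected by \cite{SY}. It is then coherent by Lemma \ref{count}, and Lemma \ref{range} gives the equivalence of truncations.

Conversely, suppose that such equivalences exist for all $k$. Then $S\neq\emptyset$, as otherwise $P\otimes E_c\simeq E_c$. By Lemma \ref{susp}, $S$ has the homology of $S^{n-1}$ and $\dim H_*(P(j);\F)=j!$ for all $j$ and $\F$. Now apply Lemma \ref{count}.

(c) Both conditions fail if $S=\emptyset$, so let $S\neq\emptyset$. Given $k\ge2$, choose $c$ with $(Q\otimes E_c)^{\le k}\simeq E_{m+c}^{\le k}$. Truncation has a fully faithful left adjoint \cite{DL}. So there is a zig-zag of operads $Q\otimes E_c\leftarrow O\to E_{m+c}$ whose maps are equivalences in arities at most $k$. By Lemma \ref{trunc},
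\[(P\otimes Q\otimes E_c)(j)\simeq(P\otimes E_{m+c})(j)\qquad\text{for }j\le k.\]
Apply Lemma \ref{susp} to both sides. We find that $\rH_*((P\otimes Q)(2);\Z)\cong\rH_{*-m}(S;\Z)$, and that $(P\otimes Q)(j)$ and $P(j)$ have the same total Betti number over every field. The first assertion follows from Lemma \ref{count}.

For the second, the proof of (a) shows that each factor is either $E_\infty$ or a simply connected homology little cubes operad. If one factor is $E_\infty$, then so is the tensor product, by \cite{SY}. Otherwise the tensor product is a simply connected homology little cubes operad, and it is coherent by Lemma \ref{count}.
\end{proof}

\section{Concluding remarks}

We end with some comments on related work and on the role of the hypotheses in Theorem \ref{main}.

\begin{remark}\label{history}
Several of the ideas above have precedents.
\begin{enumerate}
\item[(a)] The classical recognition criteria for $E_n$-operads, such as Berger's \cite{Berger}, require extra data in the form of a cellular decomposition. Fresse and Willwacher \cite{FW} prove that for $n\ge3$ the rational homology of $E_n$, as a Hopf operad, determines its rational homotopy type, provided that a reflection is given when $4\mid n$. Lemma \ref{range} is an integral counterpart in a range of arities. By Theorem \ref{main}(a), the homological hypothesis of their theorem follows from coherence.
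\item[(b)] The map of Lemma \ref{brane} is a form of To\"en's brane action \cite{Toen}; see also \cite{MR,Pourcelot}. We constructed it directly because the proof of Lemma \ref{estimate} uses its explicit description.
\item[(c)] Comparing embeddings with Poincar\'e embeddings through multirelative estimates is the method of Goodwillie and Klein \cite{GK1,GK2}, and Lemma \ref{estimate} is modelled on their results. Our version does not assume that $P$ comes from manifolds. A range of a similar kind appears in the recent theorem on configuration spaces of highly connected manifolds in \cite{Conf}.
\item[(d)] Horel, Krannich and Kupers \cite{HKK} show that all endomorphisms of $E_n$ are automorphisms; the end of the proof of Lemma \ref{range} is in the same spirit. Krannich and Kupers \cite{KK} study stabilization by additivity and tensor products of truncated operads, and we claim no novelty for Lemma \ref{trunc}.
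\end{enumerate}
\end{remark}

\begin{remark}
Lemma \ref{three} needs no finiteness. Over any field, every coherent operad has the Betti numbers of some $E_n$ with $0\le n\le\infty$. In general $n$ depends on the field. For example, the localization of $E_3$ at a prime is coherent, and it is acyclic modulo every other prime.
\end{remark}

\begin{remark}
The tensor factor in Theorem \ref{main}(b) cannot be cancelled. Let $Y$ be acyclic but not contractible, and let $A$ be the operad for which $A(I)$ is the product of copies of $Y$ indexed by the ordered pairs of distinct elements of $I$. Then $P=E_n\times A$ is a homology $E_n$-operad which differs from $E_n$ already in arity two.

On the other hand, $P\otimes E_2\to E_{n+2}$ is a map of simply connected homology $E_{n+2}$-operads. It is a homology isomorphism in arity two, by the naturality noted in the proof of Lemma \ref{susp}. As in Lemma \ref{range}, it is therefore an equivalence in all arities. So the little cubes operads have exotic tensor factorizations, much as spheres are double suspensions of homology spheres. We leave open whether, for a general homology $E_n$-operad, the number $c$ in Theorem \ref{main}(b) can be chosen independently of $k$.
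\end{remark}

\end{document}
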